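\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\title[Limit laws for heavy subtrees]{Limit laws for heavy subtrees of Galton-Watson trees and for the longest path in Apollonian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{branching processes, fringe trees, heavy subtrees, stable laws, Apollonian networks}

\begin{document}

\begin{abstract}
The $k$-heavy tree of a rooted tree is obtained by keeping, from the root down, the $k$ children with the largest subtrees. For a critical Galton-Watson tree conditioned to have $n$ nodes, Devroye, Holmgren and Sulzbach showed that the $2$-heavy tree has linear size under a fifth moment condition, and they conjectured a law of large numbers. We prove this law for every $k\ge2$ and every critical offspring distribution. The limit is positive if and only if the offspring variance is finite. The fluctuations are $3/2$-stable of order $n^{2/3}$ for $k=2$, normal of order $\sqrt{n\log n}$ for $k=3$, and normal of order $\sqrt n$ for $k\ge4$. The maximal distance to the $k$-heavy tree has a Fr\'echet limit law. All moment conditions in these limit laws are optimal. Finally, the longest simple path in a uniformly random Apollonian network has length asymptotic to $\lambda n$ for a constant $0<\lambda<1$.
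\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a random variable with $\PP\{\xi=i\}=p_i$, $i\ge0$. Our standing assumptions are
\[
\E\xi=1,\qquad 0<\sigma^2:=\Var(\xi)\le\infty .
\]
Let $\T$ be the Galton-Watson tree with offspring distribution $\xi$, and let $\tau_n$ be $\T$ conditioned to have $n$ nodes.

\subsection{Heavy subtrees}
Rank the children of each node by decreasing subtree size, breaking ties from left to right. Fix $k\ge2$. The \emph{$k$-heavy tree} consists of the nodes that can be reached from the root by steps to children of rank at most $k$. We write $\B_n$ for the $k$-heavy tree of $\tau_n$, $B_n$ for its size, and $D_n$ for the largest distance from a node of $\tau_n$ to $\B_n$.

These objects were introduced by Devroye, Holmgren and Sulzbach \cite{DHS}; we quote hypotheses and numbering from the arXiv version. Their main result, Theorem 4, says that for $k=2$ and $\E\xi^5<\infty$ there is $c>0$ with $\PP\{B_n\ge cn\}\to1$. They conjectured that $B_n/n$ tends to a constant. Their Theorem 5 shows that $D_n$ has order $n^{1/(k+1)}$ if $\E\xi^{k+3}<\infty$ and $\PP\{\xi>k\}>0$.

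The size of the $k$-heavy tree is an additive functional. Its toll function is unbounded, depends on entire subtrees, and is not small on large trees. It therefore falls outside the central limit theorems of Janson \cite{J16} and of Ralaivaosaona, \v Sileikis and Wagner \cite{RSW}. For $k=2,3$ their conclusions in fact fail.

\subsection{Main results}
Theorem \ref{thm:lln} proves the conjecture with no moment condition at all, and determines when the heavy tree has linear size:
\[
\frac{B_n}{n}\to\gamma_k\quad\text{in }L^1,\qquad\text{and}\qquad \gamma_k>0\iff\sigma^2<\infty .
\]
The constant $\gamma_k$ is a survival probability in Aldous' infinite fringe tree. If $\sigma^2=\infty$, then even the largest $k$-ary subtree containing the root has size $o(n)$.

Now let $\sigma^2<\infty$ and $\PP\{\xi>k\}>0$. Theorem \ref{thm:fluct} gives the second order behaviour.
\begin{center}
\begin{tabular}{c|c|c|c}
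 & order of $B_n-\gamma_kn$ & limit law & condition\\ \hline
$k=2$ & $n^{2/3}$ & $3/2$-stable & $\E\xi^3<\infty$\\
$k=3$ & $\sqrt{n\log n}$ & normal & $\E\xi^4<\infty$\\
$k\ge4$ & $\sqrt n$ & normal & $\E\xi^4<\infty$
\end{tabular}
\end{center}
If the condition fails, then no centering makes $B_n$ tight on the stated scale. By Theorem \ref{thm:dist}, $D_n/n^{1/(k+1)}$ has a Fr\'echet limit law if $\E\xi^{k+1}<\infty$, and tends to infinity in probability otherwise.

\subsection{Apollonian networks}
Start from a triangle, and repeat the following step $n$ times: put a new vertex inside a bounded face and join it to the three corners of that face. The result is an Apollonian network. Its nested triangles form a full ternary tree with $3n+1$ nodes. Let $\mathcal L_n$ be the number of vertices on a longest simple path.

If the face is chosen uniformly at each step, then $\mathcal L_n=o(n)$ with high probability by Ebrahimzadeh et al.\ \cite{E+}, and even $\mathcal L_n\le n^{1-c}$ by Collevecchio, Mehrabian and Wormald \cite{CMW}. If instead all ternary trees are equally likely, then $\mathcal L_n\ge cn$ with high probability \cite{DHS}. For this uniform model, Theorem \ref{thm:apo} shows that $\mathcal L_n/n$ converges to a constant in $(0,1)$. We do not obtain closed forms for this constant or for $\gamma_k$.

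\subsection{Notation}
Let $q_m=\PP\{|\T|=m\}$, $I=\{m:q_m>0\}$ and $h=\gcd\{i:p_i>0\}$. Sizes of trees always range over $I$. All elements of $I$ are congruent to $1$ modulo $h$, and all large such integers lie in $I$. Let $S_n$ be the random walk with steps distributed as $\xi-1$. Put $u_n=\PP\{S_n=-1\}$ and $r_n=\PP\{S_n=0\}$, with $r_n=0$ for $n<0$. The variable $\zeta$ has the size-biased law $(ip_i)_{i\ge1}$.

For a finite ordered tree $T$, let $\xi_\epsilon$ be the degree of the root, $T_{(i)}$ the subtree at its child of rank $i$, and $N_i=|T_{(i)}|$, with $N_i=0$ for $i>\xi_\epsilon$. Put
\[
N_{i+}=N_i+N_{i+1}+\cdots,\qquad L=N_{(k+1)+}.
\]
The size of the $k$-heavy tree of $T$ is $B(T)$. Under $\PP_m,\E_m$ such functionals are evaluated at $\tau_m$, and under $\PP,\E$ at $\T$. For a node $v$ of $\tau_n$, $\tau(v)$ is the subtree at $v$, $N(v)$ is its size, and $N_i(v),N_{i+}(v)$ refer to $\tau(v)$. The number of nodes with $N(v)=m$ is $Z_m$, and $Z_m^\circ$ counts those in $\B_n$.

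Let $Y_1,Y_2,\ldots$ be independent copies of $|\T|$ and $\Sigma_\ell=Y_1+\cdots+Y_\ell$. We write $\Sigma_\ell^{(j)}$ for this sum with its $j$ largest terms removed. Positive constants $c,C$ may change from line to line. They depend only on $\xi$, $k$ and other parameters that are held fixed.

\section{Preliminary results on fringe trees}

We often use the branching property: given their sizes, the subtrees at the children of the root of $\tau_n$ are independent conditional Galton-Watson trees. In particular, $\E\sum_v\phi(\tau(v))=\sum_m\E Z_m\,\E_m\phi$.

For every critical $\xi$ and every bounded functional $\phi$,
\begin{equation}\label{fringe}
\frac1n\sum_v\phi(\tau(v))\to\E\phi(\T)\quad\text{in probability, and hence in }L^1 .
\end{equation}
This goes back to Aldous \cite{A91}. In this generality it is \cite[Theorem 7.12]{J12}.

The \emph{toll} of a functional $G$ is $\partial G(T)=G(T)-\sum_{i\le\xi_\epsilon}G(T_{(i)})$, so that $G(\tau_n)=\sum_v\partial G(\tau(v))$. For $M<n$, let $\M$ be the set of nodes $v$ with $N(v)\le M$ whose parent has subtree size larger than $M$.

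\begin{lem}\label{lem:cut}
Suppose that random variables $W_n$ satisfy
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\E\Big|W_n-\sum_{v\in\M}G(\tau(v))\Big|=0 .
\]
Then $\E\{\partial G;|\T|\le M\}$ has a finite limit as $M\to\infty$, and $W_n/n$ tends to this limit in $L^1$.
\end{lem}

\begin{proof}
The sum equals $\sum_{v:N(v)\le M}\partial G(\tau(v))$. Divided by $n$, it tends to $\E\{\partial G;|\T|\le M\}$ in $L^1$ by \eqref{fringe}. The triangle inequality shows that these constants form a Cauchy sequence, and the claim follows.
\end{proof}

In the rest of this section and in the next, $\sigma^2<\infty$. The local limit theorem \cite[Theorem VII.1]{P} gives $\sup_x\PP\{S_n=x\}\le C(n+1)^{-1/2}$. It also gives $\PP\{S_n=x\}\sim h(2\pi\sigma^2n)^{-1/2}$ for fixed $x$ and $h\mid n+x$. With the identity $\PP\{\Sigma_\ell=s\}=(\ell/s)\PP\{S_s=-\ell\}$ of Dwass \cite{D}, we get
\begin{equation}\label{size}
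q_m=\frac{u_m}m\asymp m^{-3/2},\qquad \PP\{|\T|>t\}\sim\sqrt{\frac2{\pi\sigma^2t}},
\end{equation}
and
\begin{equation}\label{forest}
\PP\{\Sigma_\ell=s\}\le C\ell s^{-3/2},\qquad \PP\{\Sigma_\ell\ge t\}\le C\ell t^{-1/2}.
\end{equation}

Let $Z_{m,m'}$ count the ordered pairs of nodes with disjoint subtrees of sizes $m$ and $m'$. Contracting the marked subtrees to leaves and applying the cycle lemma gives the standard formulas (see \cite[Lemmas 5.1 and 6.1]{J16})
\begin{equation}\label{EZ}
\E Z_m=nq_m\frac{r_{n-m}}{u_n},\qquad
\E Z_{m,m'}=n(n-m-m'+1)q_mq_{m'}\frac{\PP\{S_{n-m-m'}=1\}}{u_n}.
\end{equation}
Thus $\E Z_m\le Cnq_m$ for $m\le n/2$, and $\sum_{m>n/2}\E Z_m\le C\sqrt n$. In particular,
\begin{equation}\label{large}
\sum_{m\ge t}\E Z_m\le Cn/\sqrt t,\qquad t\ge1 .
\end{equation}

\begin{lem}\label{lem:ui}
If $\phi\ge0$, $\E\phi<\infty$ and $\E_m\phi=o(\sqrt m)$, then
\[
\lim_{M\to\infty}\ \sup_n\frac1n\E\sum_{v:N(v)>M}\phi(\tau(v))=0 .
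\]
\end{lem}

\begin{proof}
By the bounds after \eqref{EZ}, the supremum is at most $C\,\E\{\phi;|\T|>M\}+C\sup_{m>M}m^{-1/2}\E_m\phi$.
\end{proof}

\section{Subtrees of the root: sharp tail bounds}

The next lemma uses a stopping argument in the spirit of Hoffmann-J\o rgensen's inequality \cite{HJ}.

\begin{lem}\label{lem:trim}
Fix $j\ge1$. For all $\ell,s\ge1$ and $t>0$,
\begin{align}
\PP\{\Sigma_\ell^{(j)}\ge t\}&\le C\,(1\wedge \ell/\sqrt t)^{j+1},\label{trim1}\\
\PP\{\Sigma_\ell^{(j)}\ge t,\ \Sigma_\ell=s\}&\le C\ell s^{-3/2}(1\wedge \ell/\sqrt t)^{j}.\label{trim2}
\end{align}
\end{lem}

\begin{proof}
Put $t'=t/(j+1)$. Scan $Y_1,\ldots,Y_\ell$ from the left, and close a block of consecutive terms as soon as its sum reaches $t'$. If at most $j$ blocks are closed, then deleting the last term of each closed block leaves a total below $(j+1)t'=t$. Hence $\Sigma_\ell^{(j)}\ge t$ forces $j+1$ blocks to be closed. Let $\rho_i$ be the probability that a block closes after exactly $i$ terms. By \eqref{forest},
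\[
\rho:=\sum_{i\le\ell}\rho_i=\PP\{\Sigma_\ell\ge t'\}\le C(1\wedge\ell/\sqrt t).
\]
Summing over the lengths of the blocks gives the bound $\rho^{j+1}$, and so \eqref{trim1}.

For \eqref{trim2}, extend block $j+1$ up to index $\ell$. For some $0\le a\le j$, block $a+1$ then has sum at least $s/(j+1)$. Keep the $a$ blocks to its left. Replace the $j-a$ blocks to its right by the first $j-a$ blocks closed in a scan from the right. These also lie to the right of block $a+1$, since the scan closes each block as early as possible. The terms outside our $j$ blocks therefore have sum at least $s/(j+1)$.

Now fix $a$ and the $j$ lengths, and condition on the terms in the $j$ blocks. The remaining terms must add up to one prescribed value, which is at least $s/(j+1)$. By \eqref{forest} this has probability at most $C\ell s^{-3/2}$. Summing over $a$ and the lengths gives $C\ell s^{-3/2}(j+1)\rho^j$.
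\end{proof}

Define
\[
\Lambda_k=\Big(\frac2{\pi\sigma^2}\Big)^{(k+1)/2}\,\E\binom{\xi}{k+1}\in[0,\infty].
\]
For $K\le\infty$, define $\Lambda_k(K)$ in the same way, with the expectation restricted to $\{\xi\le K\}$.

\begin{prop}\label{prop:root}
\leavevmode
\begin{itemize}
\item[(i)] Fix $j\ge1$. For all $m,\ell$ and $t>0$,
\[
\PP_m\{N_{(j+1)+}\ge t,\ \xi_\epsilon=\ell\}\le C\ell p_\ell(1\wedge\ell/\sqrt t)^j .
\]
In particular, $\PP_m\{N_{(j+1)+}\ge t\}\le Ct^{-j/2}$ if $\E\xi^{j+1}<\infty$.
\item[(ii)] The functional $N_{3+}$ satisfies the hypotheses of Lemma \ref{lem:ui}. If $\E\xi^4<\infty$, so does $N_{5+}^2$.
\item[(iii)] Let $\Lambda_k(K)<\infty$. As $t\to\infty$, the quantity $t^{(k+1)/2}\PP\{W>t,\ \xi_\epsilon\le K\}$ tends to $\Lambda_k(K)$ for $W=N_{k+1}$ and for $W=L$. It tends to $0$ for $W=N_{(k+2)+}$.
\end{itemize}
\end{prop}

\begin{proof}
The probability in (i) is $p_\ell\PP\{\Sigma_\ell^{(j)}\ge t,\Sigma_\ell=m-1\}/q_m$. Apply \eqref{trim2} and \eqref{size}.

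In (ii), the expectations under $\E$ are finite by \eqref{trim1}, because
\[
\int_0^\infty(1\wedge\ell/\sqrt t)^3dt=3\ell^2,\qquad\int_0^\infty t(1\wedge\ell/\sqrt t)^5dt=\tfrac52\ell^4 .
\]
The quantities
\[
\frac\ell{\sqrt m}\int_0^m(1\wedge\ell/\sqrt t)^2dt,\qquad \frac\ell{\sqrt m}\int_0^m t(1\wedge\ell/\sqrt t)^4dt
\]
are at most $2\ell^2$ and $2\ell^4$, and tend to $0$ for fixed $\ell$. Part (i) and dominated convergence give the bounds $o(\sqrt m)$.

For (iii), first let $W=N_{k+1}$ or $W=N_{(k+2)+}$. Given $\xi_\epsilon=\ell$, the limits follow from \eqref{size} and from \eqref{trim1} with $j=k+1$. We may sum over $\ell$ by dominated convergence, using \eqref{trim1} with $j=k$. The claim for $L=N_{k+1}+N_{(k+2)+}$ follows, since the second term has a negligible tail.
\end{proof}

\noindent\textbf{Remark.} Part (i) shows that $\E\xi^k<\infty$ implies $\PP_m\{N_k\ge t\}\le Ct^{(1-k)/2}$. This was conjectured after Theorem 1 of \cite{DHS}.

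\medskip
By part (ii) and Lemma \ref{lem:ui}, the variable $\Xi_M=\sum_{v:N(v)>M}(1+N_{3+}(v))$ satisfies
\begin{equation}\label{Xi}
\varepsilon_M:=\sup_n\frac{\E\,\Xi_M}n\to0,\qquad M\to\infty .
\end{equation}

\section{The law of large numbers}

In this section $\sigma^2=\infty$ is allowed. Aldous' infinite fringe tree \cite{A91} is built upwards. Let $o_0$ be the root of a copy of $\T$. Given $o_j$, its parent $o_{j+1}$ has a number of children distributed as $\zeta$. The node $o_j$ takes a uniform position among them, and the other children are roots of copies of $\T$. All choices are independent. Let $X_j$ be the size of the subtree at $o_j$, and let $J$ be the number of $j\ge0$ for which $o_j$ has rank larger than $k$. Put
\[
\gamma_k=\PP\{J=0\},\qquad\vartheta(m)=\PP\{J=0\mid X_0=m\}.
\]

Let $B^*(T)$ be the largest size of a subtree of $T$ that contains the root and in which every node has at most $k$ children. Put $B_n^*=B^*(\tau_n)$.

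\begin{thm}\label{thm:lln}
Let $k\ge2$. Then $B_n/n\to\gamma_k$ and $B_n^*/n\to\gamma_k^*$ in $L^1$, where $\gamma_k^*$ is a constant.
\begin{itemize}
\item[(i)] If $\sigma^2<\infty$, then $\gamma_k^*\ge\gamma_k>0$. Moreover, $Z_m^\circ/n\to q_m\vartheta(m)$ in $L^1$ for each $m$, and $\vartheta(m)\to1$ as $m\to\infty$.
\item[(ii)] If $\sigma^2=\infty$, then $\gamma_k^*=\gamma_k=0$.
\end{itemize}
\end{thm}

We need a lower bound on trimmed sums. Let $V(x)=\E\{\zeta\wedge x\}=\E\{\xi(\xi\wedge x)\}$.

\begin{lem}\label{lem:lower}
There is $c>0$ such that $\PP\{\Sigma_\ell^{(k)}\ge c\ell^2/V(\ell)\}\ge c$ for all $\ell>k$. If $\sigma^2=\infty$, then $\E L=\infty$.
\end{lem}

\begin{proof}
For $y\ge-1$ we have $e^{-y}\le1-y+(y^2\wedge|y|)$. Since $V(\ell)\ge1$,
\[
\E e^{-(\xi-1)/\ell}\le1+(1+V(\ell))/\ell^2\le\exp(2V(\ell)/\ell^2),\qquad\ell\ge1.
\]
The variable $\Sigma_\ell$ has the law of the time at which $S$ first hits $-\ell$. Doob's inequality for the submartingale $e^{-S_i/\ell}$ thus gives
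\[
\PP\{\Sigma_\ell\le\ell^2/(4V(\ell))\}\le e^{-1/2}.
\]
Now take $k+1$ disjoint blocks of $\lfloor\ell/(k+1)\rfloor$ terms each. One of them contains none of the $k$ largest terms, so $\Sigma_\ell^{(k)}$ is at least the smallest block sum. The blocks are independent and $V$ is non-decreasing. This proves the first claim.

It follows that $\E L\ge c\sum_{\ell>k}p_\ell\ell^2/V(\ell)=c\,\E\{\zeta/V(\zeta);\zeta>k\}$. If $\E\zeta=\infty$, then this is infinite by a classical argument (compare Erickson \cite{Er}). Indeed, both $V(x)$ and $x/V(x)$ are non-decreasing, so $(\zeta\wedge x)/V(x)\le\zeta/V(\zeta)$ for all $x$. The left side has mean $1$ and tends to $0$ almost surely as $x\to\infty$. It therefore has no integrable majorant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
For $A\subseteq\N$, let $B^A(T)$ count the nodes of the $k$-heavy tree of $T$ whose subtree in $T$ has size in $A$. Then
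\[
\partial B^A=\mathbf 1_{\{|T|\in A\}}-f^A,\qquad f^A(T)=\sum_{i>k}B^A(T_{(i)}).
\]
We write $f=f^{\N}$.

Let $w$ be a node at depth $j$ in a finite tree $T$. The probability that the subtree at $o_j$ is $T$, with $o_0=w$, equals $\PP\{\T=T\}$. Indeed, an ancestor of $w$ with $d$ children contributes $dp_d/d=p_d$. Now $L(T)$ counts the choices of $w$ for which $o_{j-1}$ has rank larger than $k$. Similarly, $f^A(T)$ counts those for which $X_0\in A$ and $o_{j-1}$ is the first of $o_0,o_1,\ldots$ with rank larger than $k$. Summing over $(T,w)$ gives
\begin{equation}\label{many}
\E L=\E J,\qquad\E f^A=\PP\{X_0\in A,\ J\ge1\}.
\end{equation}

The sequence $(X_j)$ is a random walk with steps at least $1$, and we may start it at any integer $x\ge1$. Let $\kappa(x)$ be the probability that $o_j$ has rank larger than $k$ given $X_j=x$. It decreases to $0$. Hence
\[
U(x):=\E\{J\mid X_0=x\}=\sum_{j\ge0}\E\kappa(x+X_j-X_0)
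\]
is non-increasing. Discarding the first $x$ steps shows that $U(1)\le x+U(x)$. By \eqref{many}, $\E L=\E U(X_0)$. So $U$ is finite everywhere if $\E L<\infty$, and infinite everywhere otherwise.

(i) Let $\sigma^2<\infty$. For $G=B^A$ and $G=B^*$ we have $|\partial G|\le1+N_{3+}$. Hence $G(\tau_n)$ differs from $\sum_{v\in\M}G(\tau(v))$ by at most $\Xi_M$. By \eqref{Xi} and Lemma \ref{lem:cut}, $G(\tau_n)/n\to\E\,\partial G$ in $L^1$. For $G=B^A$ the limit is $\PP\{X_0\in A,J=0\}$ by \eqref{many}. The choices $A=\N$ and $A=\{m\}$ give the stated limits. Also $1-\vartheta(m)\le U(m)\to0$ by dominated convergence.

For positivity we use the counting argument of \cite[Section 4]{DHS}. A node that lies in no subtree rooted in $\M\cap\B_n$ is counted in $\Xi_M$. Thus
\begin{equation}\label{cover}
\sum_{v\in\M\cap\B_n}N(v)\ge n-\Xi_M .
\end{equation}
This gives $\gamma_k\ge(1-\varepsilon_M)/M$, which is positive for large $M$.

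(ii) Let $\sigma^2=\infty$. By Lemma \ref{lem:lower}, $U\equiv\infty$. Let $J_r$ be the contribution to $J$ of the indices $j<r$, and put $U_r(x)=\E\{J_r\mid X_0=x\}$. This is non-increasing in $x$. Restart the walk after the first step that contributes to $J_r$. The Markov property gives
\[
U_r(x)\le\PP\{J_r\ge1\mid X_0=x\}\,(1+U_r(x)).
\]
Letting $r\to\infty$, we find that $J\ge1$ almost surely. Thus $\gamma_k=0$ and $\E f=1$. Since $B_n=n-\sum_vf(\tau(v))$, \eqref{fringe} gives $\limsup\E B_n/n\le1-\E\{f;|\T|\le M\}$ for every $M$. Hence $\E B_n=o(n)$.

Finally, let $Q$ be any subtree admitted in the definition of $B_n^*$, and let $K>k$. If $u\in Q$ has more than $K$ children, then at least $K-k$ of its children of rank at most $K$ are not in $Q$. Their subtrees have size at least $N_{K+1}(u)$, and all these subtrees are disjoint as $u$ varies. So $\sum_{u\in Q}N_{K+1}(u)\le n/(K-k)$. Every node of $Q$ outside the $K$-heavy tree lies in the subtree of a node of $Q$ of rank larger than $K$. Each $u\in Q$ has at most $k$ such children. Therefore
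\[
B_n^*\le(\text{size of the $K$-heavy tree})+\frac{kn}{K-k}.
\]
The first term has mean $o(n)$ by what we have just proved. Let $K\to\infty$.
\end{proof}

\section{Fluctuations}

From now on, $\sigma^2<\infty$. Put $a_n=n^{2/3}$ if $k=2$, $a_n=\sqrt{n\log n}$ if $k=3$, and $a_n=\sqrt n$ if $k\ge4$. Let $\mathcal S$ be the centered, spectrally positive stable variable with $\E e^{i\theta\mathcal S}=\exp((-i\theta)^{3/2})$.

\begin{thm}\label{thm:fluct}
Let $\sigma^2<\infty$ and $\PP\{\xi>k\}>0$.
\begin{itemize}
\item[(i)] If $k=2$ and $\E\xi^3<\infty$, then
\[
\frac{B_n-\gamma_2n}{n^{2/3}}\dto-\gamma_2\,(2\sqrt\pi\,\Lambda_2)^{2/3}\,\mathcal S .
\]
\item[(ii)] If $k=3$ and $\E\xi^4<\infty$, then $(B_n-\gamma_3n)/\sqrt{n\log n}\dto\mathcal N(0,\gamma_3^2\Lambda_3)$.
\item[(iii)] If $k\ge4$ and $\E\xi^4<\infty$, then $(B_n-\gamma_kn)/\sqrt n\dto\mathcal N(0,s_k^2)$, where $s_k^2\in(0,\infty)$ is given by \eqref{sk}.
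\item[(iv)] In each case, if the moment condition fails, then $\sup_x\PP\{|B_n-x|\le Ka_n\}\to0$ for every $K>0$.
\end{itemize}
\end{thm}

For $k=2,3$ the fluctuations come from large discarded subtrees. Losing a subtree of size $x$ costs about $\gamma_kx$ nodes, and about $\Lambda_knx^{-(k+1)/2}$ losses exceed $x$. We make this precise with a martingale. Part (iv) is proved in Appendix B.

\subsection{Sums over the heavy tree}

\begin{lem}\label{lem:conc}
Let $\delta(n,t)$ be the supremum of
\[
\frac{\sqrt t}n\,\E\Big|\sum_{v\in\B_n}w(N(v))-n\E w(|\T|)\Big|
\]
over all complex functions $w$ with $|w|\le1$ that vanish outside $[t,2t)$. Then $\delta$ is bounded, and $\delta(n,t)\to0$ as $\min(t,n/t)\to\infty$.
\end{lem}

\begin{proof}
Boundedness follows from \eqref{size} and \eqref{large}. Let $\min(t,n/t)\to\infty$. We may take $w$ real. Put $F=\sum_vw(N(v))$, summed over all nodes, and $\bar w=n\E w(|\T|)=O(n/\sqrt t)$.

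By \eqref{EZ} and the local limit theorem, $\E F=\bar w+o(n/\sqrt t)$. For the same reason, pairs of nodes with disjoint subtrees contribute $\bar w^2+o(n^2/t)$ to $\E F^2$. By \eqref{large}, applied in $\tau_m$ and in $\tau_n$, the other pairs contribute at most
\[
2\sum_{t\le m<2t}\E Z_m\cdot Cm/\sqrt t=O(n)=o(n^2/t).
\]
Hence $\E|F-\bar w|=o(n/\sqrt t)$, uniformly in $w$.

A node outside $\B_n$ with $N(v)\ge t$ lies in a component of $\tau_n\setminus\B_n$ of size at least $t$. These components have total size at most $\Xi_t$. Given their sizes, they are conditional Galton-Watson trees. By \eqref{large} and \eqref{Xi}, the expected number of such nodes is at most $C\varepsilon_tn/\sqrt t=o(n/\sqrt t)$.
\end{proof}

We explore the nodes $v_1,v_2,\ldots$ of $\B_n$ in preorder. At $v_j$ we reveal the subtree sizes of its children, and also the entire subtrees of its children of rank larger than $k$. Before step $j$ we know whether $v_j$ exists, and if so we know $N(v_j)$. Given the past, $\tau(v_j)$ is distributed as $\tau_{N(v_j)}$. Call a functional \emph{visible} if it is determined by what is revealed at the root.

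\begin{prop}\label{prop:transfer}
Let $\phi_n$ be visible real functionals. For $t\in\{1,2,4,\ldots\}$ put
\[
w_n(m)=\E_me^{i\phi_n}-1,\qquad\omega_n(t)=\frac n{\sqrt t}\max_{t\le m<2t}|w_n(m)| .
\]
Suppose that
\begin{itemize}
\item[(a)] $\sum_t\omega_n(t)$ is bounded, and $\sum_{t\notin[K,n/K]}\omega_n(t)\to0$ for every fixed $K$;
\item[(b)] $n\E w_n(|\T|)\to\psi\in\mathbb C$.
\end{itemize}
Then $\E\exp\big(i\sum_{v\in\B_n}\phi_n(\tau(v))\big)\to e^\psi$.
\end{prop}

\begin{proof}
By (a) and Lemma \ref{lem:conc}, $\sum_t\delta(n,t)\omega_n(t)\to0$. With (b), this shows that $\sum_{v\in\B_n}w_n(N(v))\to\psi$ in $L^1$. By (a) and \eqref{large}, we also have $\E\sum_v|w_n(N(v))|=O(1)$ and $\max_{m\le n}|w_n(m)|=O(n^{-1/2})$. Put $\Pi_j=\prod_{l\le j}(1+w_n(N(v_l)))$. It follows that $\Pi_{B_n}\to e^\psi$ in probability.

We finish with the principle of conditioning (see Jakubowski \cite{Jak}). The product $\Pi_j$ is known before step $j$. Stop the process
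\[
\Pi_j^{-1}\exp\Big(i\sum_{l\le j}\phi_n(\tau(v_l))\Big)
\]
at the end of the exploration, or just before the first step with $|\Pi_j|<|e^\psi|/2$ if there is one. This gives a martingale with mean $1$ that is bounded by $2/|e^\psi|$. Since $|\Pi_j|$ is non-increasing, the probability of stopping early tends to $0$. The claim follows by bounded convergence.
\end{proof}

\subsection{The martingale decomposition}
Let $b(n)=\E B_n$, $b(0)=0$ and $g(n)=b(n)-\gamma_kn$. The following lemma is proved in Appendix A.

\begin{lem}\label{lem:mean}
If $k=2$ and $\E\xi^3<\infty$, then $|g(n)|\le C\sqrt n$, and $|g(n)-g(n')|\le C(n-n')\log n$ for $n'<n$ in $I$. If $k\ge3$ and $\E\xi^4<\infty$, then $|g(n)|\le C\log^2(n+1)$.
\end{lem}

Define the visible functional $\Delta(T)=1+\sum_{i\le k}b(N_i)-b(|T|)$. The branching property gives $\E_m\Delta=0$. By telescoping,
\begin{equation}\label{mart}
B_n-b(n)=\sum_{v\in\B_n}\Delta(\tau(v)),
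\end{equation}
and the terms are martingale differences for the exploration. Moreover,
\begin{equation}\label{split}
\Delta=-\gamma_kL+R,\qquad R=1-\gamma_k+\sum_{i\le k}g(N_i)-g(|T|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fluct} (i) and (ii)]
Write $a=a_n$. By Lemma \ref{lem:mean}, we may center at $b(n)$. On trees of size $m$,
\[
\Delta=-\gamma_k(L-\E_mL)+(R-\E_mR).
\]
The second part contributes to \eqref{mart} a martingale with variance at most $\sum_m\E Z_m\,\E_mR^2$.

For $k=3$ we have $|R|\le C\log^2(m+1)$, so this variance is $O(n)$ by \eqref{large}. For $k=2$, put $s=m-N_1=1+N_{2+}$. Lemma \ref{lem:mean} gives $|R|\le C(s\wedge\sqrt m)\log(m+1)$. Proposition \ref{prop:root} (i) gives $\PP_m\{s\ge t\}\le Ct^{-1/2}$. Hence $\E_mR^2\le Cm^{3/4}\log^2(m+1)$, and the variance is $O(n^{5/4}\log^2n)$ by \eqref{large}. In both cases it is $o(a^2)$, so the second part is negligible.

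For the first part, fix $\theta\in\mathbb R$ and apply Proposition \ref{prop:transfer} to $\phi_n=\theta(L-\E_{|T|}L)/a$. Let $\chi(x)=e^{ix}-1-ix$. Then $w_n(m)=\E_m\chi(\phi_n)$. By Proposition \ref{prop:root} (i), $\PP_m\{L\ge x\}\le Cx^{-k/2}$. Since $|\chi'(x)|\le|x|\wedge2$,
\begin{align*}
|w_n(m)-\E_m\chi(\theta L/a)|&\le2\theta^2a^{-2}(\E_mL)^2\le Ca^{-2}\log^2(m+1),\\
|\E_m\chi(\theta L/a)|&\le Ca^{-2}\int_0^m(x\wedge a)x^{-k/2}dx .
\end{align*}
The error in the first line contributes $O(n/a^2)=o(1)$ to both (a) and (b). With $z=t/a$, the second line contributes to $\omega_n(t)$ at most
\[
C(z^{1/2}\wedge z^{-1/2})(1+\log_+z)\quad(k=2),\qquad\frac C{\log n}(1\wedge z^{-1/2})\quad(k=3).
\]
Summing over dyadic $t$ verifies (a).

It remains to find the limit of $n\E\chi(\theta L/a)$. We use Proposition \ref{prop:root} (iii). For $k=2$, dominated convergence gives
\begin{align*}
n\E\chi(\theta L/a)&=\int_0^\infty i\theta(e^{i\theta x}-1)\,n\PP\{L>ax\}\,dx\\
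&\to\Lambda_2\int_0^\infty i\theta(e^{i\theta x}-1)x^{-3/2}dx=2\sqrt\pi\,\Lambda_2(-i\theta)^{3/2}.
\end{align*}
For $k=3$ we have $\E\{L^2;L\le a\}\sim2\Lambda_3\log a\sim\Lambda_3\log n$. Both $\E\{(L/a)^3;L\le a\}$ and $\E\{L/a;L>a\}$ are $O(a^{-2})$. Hence $n\E\chi(\theta L/a)\to-\Lambda_3\theta^2/2$. L\'evy's continuity theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct} (iii)]
Again we may center at $b(n)$. By \eqref{split} and Lemma \ref{lem:mean}, $\Delta^2\le2N_{5+}^2+C\log^4(|T|+1)$. So Lemma \ref{lem:ui} applies to $\Delta^2$, by Proposition \ref{prop:root} (ii). Together with Theorem \ref{thm:lln} (i), it shows that the conditional variances in \eqref{mart} satisfy
\begin{equation}\label{sk}
\frac1n\sum_mZ_m^\circ\,\E_m\Delta^2\to s_k^2:=\sum_mq_m\vartheta(m)\E_m\Delta^2<\infty\qquad\text{in }L^1 .
\end{equation}
Lemma \ref{lem:ui} also gives the Lindeberg condition, because $\Delta$ is bounded on trees of size at most $M$. The martingale central limit theorem now applies.

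To see that $s_k^2>0$, pick $\ell>k$ with $p_\ell>0$ and a large $x\in I$. Put $m=1+\ell x$. With positive probability the root of $\tau_m$ has $\ell$ subtrees of size $x$, and then $\Delta\le-\gamma_kx+C\log^2m<0$. Also $\vartheta(m)>0$ for large $m$.
\end{proof}

\section{Distances}

Let $H_m$ be the height of $\tau_m$, and let $\mathbf e$ be a standard Brownian excursion. By Aldous \cite{A93}, $H_m/\sqrt m\dto H_\infty:=(2/\sigma)\max\mathbf e$. This limit has a continuous law and finite moments. By Addario-Berry, Devroye and Janson \cite[Theorem 1.2]{ADJ}, $\PP\{H_m\ge y\}\le Ce^{-cy^2/m}$ for all $m$ and $y\ge0$.

\begin{thm}\label{thm:dist}
Let $\sigma^2<\infty$ and $k\ge2$. For every $x>0$,
\[
\PP\{D_n\le xn^{1/(k+1)}\}\to\exp\big(-\Lambda_k\,\E H_\infty^{k+1}\,x^{-(k+1)}\big).
\]
The limit is $0$ if $\E\xi^{k+1}=\infty$.
\end{thm}

The proof is a Poisson approximation, which we take from Proposition \ref{prop:transfer}. Other Poisson approximations for rare fringe subtrees are due to Cai and Devroye \cite{CD} and to Kortchemski and Vetter \cite{KV}.

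\begin{proof}
Let $y=xn^{1/(k+1)}$, and fix $K\le\infty$ with $\Lambda_k(K)<\infty$. Let $\mathcal E$ be the set of trees with $\xi_\epsilon\le K$ in which some $T_{(i)}$ with $i>k$ has height larger than $y-1$. Let $W_n$ count the nodes $v\in\B_n$ with $\tau(v)\in\mathcal E$. Then $\{D_n\le y\}\subseteq\{W_n=0\}$, with equality if $K=\infty$. We apply Proposition \ref{prop:transfer} to the visible functional $\theta\mathbf 1_{\mathcal E}$.

Put $\eta_y(m)=\PP\{H_m>y-1\}$ and $\eta_y(0)=0$. For $y\ge2$ we have $\eta_y(m)\le C(m/y^2)^{k+1}$. Since $\sum_{i>k}N_i^{k+1}\le L^{k+1}$, Proposition \ref{prop:root} (i) gives
\[
\PP_m(\mathcal E)\le C\,\E_m\{1\wedge(L/y^2)^{k+1};\ \xi_\epsilon\le K\}\le Cy^{-k}(1\wedge m/y^2)^{k/2+1}.
\]
With $z=t/y^2$, this yields $\omega_n(t)\le C(z^{1/2}\wedge z^{-1/2})$. As $y^2\to\infty$ and $y^2=o(n)$, condition (a) holds.

For (b) we use Proposition \ref{prop:root} (iii). The ranks $i\ge k+2$ contribute to $\PP\{\T\in\mathcal E\}$ at most
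\[
C\,\E\{1\wedge(N_{(k+2)+}/y^2)^{k+1};\ \xi_\epsilon\le K\}=o(y^{-k-1}).
\]
Rank $k+1$ contributes $\E\{\eta_y(N_{k+1});\xi_\epsilon\le K\}$. The tails $y^{k+1}\PP\{N_{k+1}>zy^2,\xi_\epsilon\le K\}$ are at most $Cz^{-(k+1)/2}$, and converge to $\nu(z,\infty):=\Lambda_k(K)z^{-(k+1)/2}$. Also $\eta_y(m)\to\PP\{z>H_\infty^{-2}\}$ when $m/y^2\to z>0$, and the bound on $\eta_y$ controls small $z$. Therefore
\[
y^{k+1}\PP\{\T\in\mathcal E\}\to\int\PP\{z>H_\infty^{-2}\}\,\nu(dz)=\Lambda_k(K)\,\E H_\infty^{k+1}.
\]
So $W_n$ converges in law to a Poisson variable with mean $\Lambda_k(K)\E H_\infty^{k+1}x^{-(k+1)}$. If $\Lambda_k<\infty$, take $K=\infty$. Otherwise let $K\to\infty$.
\end{proof}

\section{The longest path in an Apollonian network}

Label the corners of the outer triangle $1,2,3$. When a triangle is subdivided, its $i$-th child is the triangle in which the new vertex replaces corner $i$ and takes over its label. The tree of a uniformly random network with $n$ inner vertices is $\tau_m$, where $m=3n+1$, $p_0=2/3$ and $p_3=1/3$. In this section $k=2$, and $\M$ and $\Xi_M$ refer to $\tau_m$.

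\begin{thm}\label{thm:apo}
In the uniform model, $\mathcal L_n/n\to\lambda$ in $L^1$, where $0<\frac32\gamma_2\le\lambda<1$.
\end{thm}

Consider the network with tree $T$. Let $A(T)$ be the largest number of inner vertices on a simple path that joins two distinct outer corners. Let $A_0(T)$ be the largest $a$ with the following property: \emph{every} two outer corners are joined by a simple path that avoids the third corner and has at least $a$ inner vertices. Then $0\le A_0\le A\le|T|$. We use two observations.

First, a simple path with no endpoint inside the triangle $v$ visits at most $A(\tau(v))$ vertices inside $v$. Indeed, it enters and leaves through corners of $v$, and it visits each corner at most once. So it makes at most two passages through the interior. If it makes two, they meet at a corner and form one path between the other two corners. In particular, $\partial A\le\mathbf 1_{\{|T|>1\}}$.

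Second, for $|T|>1$,
\begin{equation}\label{two}
A_0(T)\ge1+A_0(T_{(1)})+A_0(T_{(2)}).
\end{equation}
Any two children can be matched with any two outer corners so that each child contains its corner. Go from the first corner to the central vertex through one child, and then to the second corner through the other child. This is the link between paths and binary subtrees used in \cite{DHS}; compare also \cite{E+}.

The main step is to show that the two boundary conditions are almost equivalent.

\begin{lem}\label{lem:gap}
$\E_m\{A-A_0\}=o(m)$.
\end{lem}

\begin{proof}
Fix $r$. Let $z_0$ be the root, and let $z_{j+1}$ be the child of $z_j$ of rank $1$. By Proposition \ref{prop:root} (i), $z_{2r}$ exists with high probability, $m-N(z_{2r})$ is tight, and with high probability there are no ties for rank $1$ along the way. By symmetry, the positions of $z_1,\ldots,z_{2r}$ among their siblings are asymptotically independent and uniform on $\{1,2,3\}$. So with probability at least $1-6(2/3)^r-o(1)$, each position occurs among the first $r$ steps and among the last $r$ steps. We work on this event.

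The successive corners with label $i$ of $z_0,\ldots,z_{2r}$ form a path, which we call strand $i$. The three strands are disjoint and avoid the interior of $z_{2r}$. The corner of $z_r$ on a strand is neither its first nor its last vertex.

Take a path attaining $A(\tau(z_{2r}))$, and let $i,j$ be the labels of its ends. We extend it to any given pair of outer corners. Two pairs in $\{1,2,3\}$ intersect, so we may assume that these corners have labels $i,j'$. Extend the first end along strand $i$. If $j'=j$, extend the second end along strand $j$. Otherwise follow strand $j$ out to $z_r$, cross a side of $z_r$ to strand $j'$, and follow that strand out. The resulting path is simple and avoids the third outer corner. With the first observation, we get
\[
A_0(\tau_m)\ge A(\tau(z_{2r}))\ge A(\tau_m)-(m-N(z_{2r})).
\]
Hence $\limsup\E_m\{A-A_0\}/m\le6(2/3)^r$. Let $r\to\infty$.
\end{proof}

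\begin{proof}[Proof of Theorem \ref{thm:apo}]
By \eqref{two}, $\partial A_0\ge-N_3$. At most two triangles in $\M$ contain an endpoint of a longest path in their interior. Therefore
\[
\sum_{v\in\M}A_0(\tau(v))-\Xi_M\le A_0(\tau_m)\le\mathcal L_n\le\sum_{v\in\M}A(\tau(v))+\Xi_M+2M+3 .
\]
Let $\eta>0$. By Lemma \ref{lem:gap}, $\E_s\{A-A_0\}\le\eta s+C_\eta$ for all $s$. Since $|\M|\le3\Xi_M$, the branching property shows that the two sums differ in mean by at most $(\eta+3C_\eta\varepsilon_M)m$. By \eqref{Xi}, Lemma \ref{lem:cut} applies with $G=A$. Thus
\[
\mathcal L_n/n\to\lambda:=3\lim_{M\to\infty}\E\{\partial A;|\T|\le M\}\qquad\text{in }L^1 .
\]

Induction in \eqref{two} gives $A_0\ge(B-1)/2$, so $\lambda\ge3\gamma_2/2>0$. Next, $\partial A\le\mathbf 1_{\{|T|>1\}}$ and $\PP\{|\T|>1\}=1/3$. So $\lambda<1$ unless equality holds for every $T$, that is, unless $A(T)$ always equals the number of inner vertices. This fails for the complete ternary tree of height $3$. Its network has nine pairwise non-adjacent inner vertices and only seven other vertices, so no path contains all nine.
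\end{proof}

\section*{Appendix A: proof of Lemma \ref{lem:mean}}

\noindent\textbf{Smoothness of the local probabilities.}
Let $\varphi(t)=\E e^{it(\xi-1)}$. For a positive multiple $l$ of $h$,
\[
r_l=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\varphi(t)^l\,dt,\qquad u_{l+1}=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\varphi(t)^{l+1}e^{it}\,dt .
\]
On this interval $|\varphi|\le e^{-ct^2}$ and $|1-\varphi|\le Ct^2$. Since $\E\xi^3<\infty$, we also have $|\operatorname{Im}\varphi|\le C|t|^3$, and hence $|\operatorname{Im}\varphi^l|\le Cl|t|^3e^{-clt^2}$. Moreover $\varphi e^{it}-1=it+O(t^2)$. Taking real parts, we obtain
\begin{equation}\label{smooth}
|r_{l+h}-r_l|+|u_{l+1}-r_l|\le C\int(t^2+lt^4)e^{-clt^2}dt\le Cl^{-3/2}.
\end{equation}
Consequently, for $m\le n/2$ in $I$ and for positive multiples $s\le n/2$ of $h$,
\begin{equation}\label{ratio}
\frac{r_{n-m}}{u_n}=1+O\Big(\frac mn\Big),\qquad\frac{q_{n-s}}{q_n}=1+O\Big(\frac sn\Big).
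\end{equation}

\medskip\noindent\textbf{The mean toll.}
Let $\mu_m=\E_mf=\E_m\sum_{i>k}b(N_i)$. Put $j=\min(k,3)$, so that $\E\xi^{j+1}<\infty$. Put $L'=N_{(j+1)+}\ge L$ and $s=|T|-N_1$. Let $e(m)=1$ if $j=2$, and $e(m)=m^{-1/2}\log(m+1)$ if $j=3$. We claim that
\begin{equation}\label{joint}
\E_m\{sL'\}\le Cm\,e(m).
\end{equation}
We have $sL'\le jN_2L'+(L')^2$. By Proposition \ref{prop:root} (i), $\E_m(L')^2\le Cm^{2-j/2}$. Next, remove the subtree of rank $2$, whose size $y$ is at most $(m-1)/2$. In the remaining forest, $L'$ is the total size without the $j-1$ largest trees. By \eqref{trim2},
\begin{align*}
\E_m\{N_2L'\}&\le\frac1{q_m}\sum_{\ell>j}\ell p_\ell\sum_{y\le(m-1)/2}yq_y\sum_{t=1}^m\PP\{\Sigma_{\ell-1}^{(j-1)}\ge t,\ \Sigma_{\ell-1}=m-1-y\}\\
&\le C\,\E\xi^{j+1}\sqrt m\,\sum_{t=1}^mt^{-(j-1)/2}.
\end{align*}
This proves \eqref{joint}.

Let $m$ be large and $m\le m'\le3m$. Fix a value of $(N_2,N_3,\ldots)$ for which $s=1+N_{2+}<m/2$. Its probabilities under $\PP_m$ and $\PP_{m'}$ are $q_{m-s}/q_m$ and $q_{m'-s}/q_{m'}$ times a common factor. By \eqref{size} and \eqref{ratio}, they agree up to a factor $1+O(s/m)$. Also $0\le\sum_{i>k}b(N_i)\le L'$, and $L'\le2sL'/m$ when $s\ge m/2$. Hence
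\[
|\mu_m-\mu_{m'}|\le\frac Cm\big(\E_m\{sL'\}+\E_{m'}\{sL'\}\big)\le Ce(m).
\]
Summing along a geometrically increasing sequence of sizes gives, for all $m,n\in I$,
\begin{equation}\label{mu}
|\mu_m-\mu_n|\le
\begin{cases}C(1+|\log(m/n)|),&k=2,\\ Ce(m\wedge n),&k\ge3.\end{cases}
\end{equation}

\medskip\noindent\textbf{The mean size.}
We have $b(n)=n-\sum_m\E Z_m\,\mu_m$ and, by \eqref{many}, $\gamma_k=1-\sum_mq_m\mu_m$. Since $\sum_m\E Z_m=n=n\sum_mq_m$, formula \eqref{EZ} yields
\[
g(n)=n\sum_mq_m(\mu_m-\mu_n)\Big(1-\frac{r_{n-m}}{u_n}\Big).
\]
By \eqref{ratio} and the bounds after \eqref{EZ},
\[
|g(n)|\le C\sum_{m\le n/2}\frac{|\mu_m-\mu_n|}{m^{1/2}}+Cn\sum_{m>n/2}\frac{|\mu_m-\mu_n|}{m^{3/2}}+C\sqrt n\max_{n/2<m\le n}|\mu_m-\mu_n| .
\]
By \eqref{mu}, this is $O(\sqrt n)$ for $k=2$ and $O(\log^2(n+1))$ for $k\ge3$.

Finally, let $k=2$. Write $b(n)=n-nd_n/u_n$, where $d_n=\sum_mq_m\mu_mr_{n-m}\le u_n$. We bound $|d_{n+h}-d_n|$ for large $n$ using \eqref{smooth}. The terms with $m\le n/2$ contribute $O(n^{-3/2})$, because $\sum_mq_m\mu_m\le1$. For $m>n/2$ we have $q_m\mu_m\le Cn^{-3/2}\log n$, and $\sum_{l\in h\mathbb Z}|r_{l+h}-r_l|<\infty$. Thus $|d_{n+h}-d_n|\le Cn^{-3/2}\log n$. Also $|u_{n+h}-u_n|\le Cn^{-3/2}$. It follows that $|b(n+h)-b(n)|\le C\log n$, which gives the remaining claim.\qed

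\section*{Appendix B: proof of Theorem \ref{thm:fluct} (iv)}

Assume that $\sigma^2<\infty$ and that the relevant moment is infinite. Let $\rho(n)$ be $\sqrt n$, $\log n$ or $1$ according as $k=2$, $k=3$ or $k\ge4$. We first show that
\begin{equation}\label{var}
\frac{\Var(B_n)}{n\rho(n)}\to\infty .
\end{equation}
By \eqref{mart}, $\Var(B_n)=\sum_m\E Z_m^\circ\,\E_m\Delta^2$. Theorem \ref{thm:lln} gives $g(m)=o(m)$. So by \eqref{split}, for each $\eta>0$,
\begin{equation}\label{big}
|\Delta|\ge\gamma_kL/2\quad\text{whenever }L\ge\eta|T|\text{ and }|T|\text{ is large enough}.
\end{equation}

Let $k\in\{2,3\}$ and $\eta=1/(8k)$. Fix $\ell>k$ with $p_\ell>0$, and choose $k+1$ among $\ell$ independent copies of $\T$. Require the first $k$ chosen trees to have sizes in $(\eta m,2\eta m]$, and the trees not chosen to have total size at most $\eta m$. For $m$ large in terms of $\ell$, this has probability at least $cm^{-k/2}$, where $c$ does not depend on $\ell$. For the total size to be $m-1$, the last chosen tree must have one prescribed size in $I\cap[m/2,m]$. This has probability at least $cq_m$. Different choices give disjoint events, so
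\[
\liminf_{m\to\infty}m^{k/2}\PP_m\{L\ge\eta m\}\ge c\,\E\binom\xi{k+1}=\infty .
\]
By \eqref{big}, $\E_m\Delta^2/m^{2-k/2}\to\infty$. By Lemma \ref{lem:conc}, $\sum_{t\le m<2t}\E Z_m^\circ\ge cn/\sqrt t$ for $C\le t\le n/C$. To get \eqref{var}, take $t=n/C$ if $k=2$, and sum over dyadic $t\in[\sqrt n,n/C]$ if $k=3$.

Let $k\ge4$. Since $V\le\E\xi^2$, Lemma \ref{lem:lower} and \eqref{forest} show that
\[
\PP\{L\ge c\ell^2,\ |\T|\le C\ell^2\mid\xi_\epsilon=\ell\}\ge c,\qquad\ell>k.
\]
By \eqref{big} and $\E\xi^4=\infty$, we get $\E\Delta(\T)^2=\infty$. Fatou's lemma and Theorem \ref{thm:lln} (i) now give $\liminf\Var(B_n)/n\ge\sum_mq_m\vartheta(m)\E_m\Delta^2=\infty$. This proves \eqref{var}.

Now take $M=\lfloor a_n\rfloor$. In all three cases $n\rho(M)\asymp M^2$. Condition on the nodes with $N(v)>M$ and on the subtree sizes of their children. Then $B_n$ is a constant plus the sum of the independent variables $B(\tau(v))\in[0,M]$, $v\in\M\cap\B_n$. Let $W_n$ be its conditional variance.

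Fix $0<\eta<1/2$. For $m>M$, \eqref{forest} gives
\[
\E_m\sum_iN_i\mathbf 1_{\{N_i\le\eta M\}}=\frac1{q_m}\sum_\ell\ell p_\ell\sum_{x\le\eta M}xq_x\PP\{\Sigma_{\ell-1}=m-1-x\}\le C\sqrt{\eta M},
\]
where $C$ does not depend on $\eta$. By \eqref{large}, the subtrees rooted in $\M$ of size at most $\eta M$ thus have expected total size at most $C\sqrt\eta\,n$. Combine this with \eqref{Xi} and \eqref{cover}. With probability at least $1-C\sqrt\eta-o(1)$, the subtrees rooted in $\M\cap\B_n$ of size larger than $\eta M$ have total size at least $n/2$. On that event,
\[
W_n\ge\frac n2\,\rho(\eta M)\inf_{m>\eta M}\frac{\Var(B_m)}{m\rho(m)} .
\]
As $\eta$ is arbitrary, \eqref{var} shows that $W_n/M^2\to\infty$ in probability. The Berry-Esseen inequality for independent summands, applied conditionally, gives
\[
\sup_x\PP\{|B_n-x|\le Ka_n\}\le\E\Big\{1\wedge\frac{C(K+1)M}{\sqrt{W_n}}\Big\}\to0 .
\]
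This completes the proof.\qed

\end{document}
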